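\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbc}{\boldsymbol c}
\newcommand{\bbd}{\boldsymbol d}
\newcommand{\bbm}{\boldsymbol m}
\newcommand{\bbu}{\boldsymbol u}
\newcommand{\bbz}{\boldsymbol z}
\newcommand{\bbA}{\boldsymbol A}
\newcommand{\bbB}{\boldsymbol B}
\newcommand{\bbF}{\boldsymbol F}
\newcommand{\bbG}{\boldsymbol G}
\newcommand{\bbJ}{\boldsymbol J}
\newcommand{\bbM}{\boldsymbol M}
\newcommand{\bbU}{\boldsymbol U}
\newcommand{\bbmu}{\boldsymbol\mu}
\newcommand{\hf}{\frac12}
\DeclareMathOperator{\diag}{diag}

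\title{A short existence proof for a moving-interface\\ cross-diffusion scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canc\`es, Cauvin-Vila, Chainais-Hillairet and Ehrlacher designed an implicit finite volume scheme for a solid and a gas separated by a moving interface. They showed that each time step has a positive solution which fills the volume, conserves mass and dissipates the free energy. We give a short proof of this theorem. Brouwer's theorem is applied once, on a product of simplices, to an explicit map: compute the new masses in each cell, take their positive parts, and normalize. Existence, strict positivity and volume filling follow together. No auxiliary scheme, a priori estimate or homotopy is needed, and the restriction on the time step is slightly relaxed.
\end{abstract}

\section{Introduction}

In physical vapor deposition, a solid film grows from a gaseous mixture while the chemical species diffuse in both phases. Extending the one-phase model of \cite{BE}, Canc\`es, Cauvin-Vila, Chainais-Hillairet and Ehrlacher \cite{CCCE} describe this process by a size-exclusion system and a Stefan--Maxwell system which exchange matter across a free interface. They discretize the model on a mesh that follows the interface. Their main result \cite[Theorem~1]{CCCE} states that the nonlinear equations of each time step have a solution with the expected physical properties. The purpose of this note is to prove that result more simply.

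\medskip

We first review earlier work. The scheme of \cite{CCCE}, see also \cite{FVCA}, takes its solid fluxes from \cite{CG} and its gaseous fluxes from \cite{CEM}. Its analysis follows the plan of \cite{CG}. The scheme is first modified so as to control concentrations that may be negative or may not sum to one; in \cite{CCCE} this requires truncations and two different fluxes at the interface. Volume filling is then derived from a discrete heat equation. Nonnegativity and strict positivity come from two minimum principles, each checked on three kinds of edges. Finally, these estimates are carried along a homotopy to a linear problem, and the topological degree provides a solution. The degree is also used, with entropy estimates, in \cite{JZ}. For other schemes, positive solutions have been obtained by minimization \cite{HLTW}, or by Brouwer's theorem after solving a linearized system with an M-matrix \cite{GYWH}.

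The proof below never leaves the set of admissible concentrations. Its fixed point map is modelled on the normalized positive parts in Nash's proof of the existence of equilibria \cite{Nash}. It is also related to the classical fact that an inward vector field on a compact convex set has a zero, see \cite{FZ} and its references. Two further ingredients are borrowed. The flux of a species decouples from the others on an edge where its logarithmic mean vanishes, a fact which underlies the minimum principles of \cite{CG,CCCE}. The free energy estimate is the convexity argument of \cite{CCCE}, written more compactly. All of this is proved here, and the only non-elementary result we quote is Brouwer's theorem.

\medskip

The note is organized as follows.
\begin{itemize}
\item Sections~\ref{sec:model} and~\ref{sec:fv} recall the model and the scheme. The required properties of the diffusion matrices are stable under inversion, so that one short lemma covers both phases (Lemma~\ref{lem:matrix}).
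\item Section~\ref{sec:analysis} contains the new argument (Lemma~\ref{lem:fixed}), which replaces the modified scheme, the a priori estimates and the homotopy. Together with the energy estimate (Lemma~\ref{lem:energy}), it gives the result of \cite{CCCE} under a weaker condition on the time step (Theorem~\ref{thm:main}).
\end{itemize}
Statements of \cite{CCCE} are numbered as in the arXiv version.

\section{The two-phase model}
\label{sec:model}

There are $n\ge2$ species, whose concentrations take values in the simplex
\[
\cA=\Big\{\bbc\in\R^n:\ c_i\ge0\text{ for all }i,\ \ \sum_{i=1}^n c_i=1\Big\}.
\]
The solid ($\alpha=s$) occupies $(0,X)$ and the gas ($\alpha=g$) occupies $(X,1)$. Each phase has coefficients $\kappa^\alpha_{ij}=\kappa^\alpha_{ji}>0$ for $i\ne j$, and reference chemical potentials $\bbmu^{*,\alpha}\in\R^n$. We put $\beta_i=\exp(\mu_i^{*,g}-\mu_i^{*,s})$.

In each phase $\partial_t\bbc+\partial_x\bbJ=0$, with $\bbJ=0$ at $x=0$ and $x=1$, and
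\[
J_i=-\sum_{j\ne i}\kappa^s_{ij}(c_j\partial_xc_i-c_i\partial_xc_j)\ \text{ in the solid},\qquad
\partial_xc_i=-\sum_{j\ne i}\kappa^g_{ij}(c_jJ_i-c_iJ_j)\ \text{ in the gas},
\]
where $\sum_iJ_i=0$. On both sides of the interface $X'\bbc-\bbJ=\bbF$, with $X'=\sum_iF_i$. The Butler--Volmer fluxes $F_i=\sqrt{\beta_i}\,c_i^g-c_i^s/\sqrt{\beta_i}$ involve the two traces of $\bbc$ at $X$. The free energy is
\[
\cH[\bbc,X]=\int_0^Xh_s(\bbc)\,dx+\int_X^1h_g(\bbc)\,dx,\qquad
h_\alpha(\bbc)=\sum_{i=1}^nc_i\big(\log c_i+\mu_i^{*,\alpha}\big),
\]
with $0\log0=0$. We have dropped from $h_\alpha$ a term which is constant on $\cA$.

The functions $h_\alpha$ are convex. Summing $d_i\log(d_i/c_i)\ge d_i-c_i$ over $i$ gives Gibbs' inequality: if $\bbc,\bbd\in\cA$ and $\bbc$ is positive (that is, all its components are), then
\begin{equation}\label{eq:gibbs}
h_\alpha(\bbd)\ge\bbd\cdot(\log\bbc+\bbmu^{*,\alpha}),\qquad\text{with equality if and only if }\bbd=\bbc.
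\end{equation}

\section{Finite volume scheme}
\label{sec:fv}

We recall the scheme of \cite[Section~3]{CCCE}. One time step consists of an implicit update followed by a change of mesh.

\subsection{Discretization}
\label{sec:mesh}

Let $\Delta x=1/N$ and $x_{K+\hf}=K\Delta x$ for $0\le K\le N$. Given an interface position $X^p$, let $K^p$ be the smallest index for which $x_{K^p+\hf}$ is a vertex nearest to $X^p$. The mesh of $X^p$ is obtained by moving this vertex to $X^p$. It is a partition of $(0,1)$ into $N$ cells in two situations:
\begin{itemize}
\item $1\le K^p\le N-1$ (two phases). The two cells adjacent to $X^p$ then have length at least $\Delta x/2$.
\item $X^p\in\{0,1\}$ (one phase). The mesh is then uniform.
\end{itemize}
The remaining positions, which lie within $\Delta x/2$ of the boundary, are rounded to $0$ or $1$ before the next step, see Remark~\ref{rk:vanish}. A \emph{discrete state} is a pair $(\bbc^p,X^p)$, with $X^p$ in one of the two situations above and $\bbc^p=(\bbc^p_K)_{1\le K\le N}\in\cA^N$. The cell lengths are denoted by $\Delta^p_K$, and cell values are identified with the piecewise constant function they define.

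From now on we fix a discrete state $(\bbc^{p-1},X^{p-1})$ and write $L=K^{p-1}$. The phase of cell $K$ is $\alpha_K=s$ if $K\le L$, and $\alpha_K=g$ otherwise. We assume that every species is present:
\begin{equation}\label{eq:mass}
\sum_{K=1}^N\Delta_K^{p-1}c_{i,K}^{p-1}>0,\qquad 1\le i\le n.
\end{equation}
We also assume that the time step $\Delta t>0$ satisfies
\begin{equation}\label{eq:cfl}
\gamma\,\Delta t<\frac{\Delta x}{2},\qquad\text{where }\gamma=\max_i\Big|\sqrt{\beta_i}-\frac1{\sqrt{\beta_i}}\Big|.
\end{equation}
The condition imposed in \cite{CCCE} has the larger constant $\max_i(\sqrt{\beta_i}+1/\sqrt{\beta_i})$ in place of $\gamma$, so it implies \eqref{eq:cfl}.

\subsection{Conservation laws}

For $\bbc\in\cA^N$ and $1\le K\le N-1$, write $D_{K+\hf}\bbc=\bbc_{K+1}-\bbc_K$. The edge values are the logarithmic means
\[
c_{i,K+\hf}=\int_0^1c_{i,K}^{\,\theta}\,c_{i,K+1}^{\,1-\theta}\,d\theta.
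\]
They are nonnegative, depend continuously on $\bbc$, and vanish exactly when $c_{i,K}\,c_{i,K+1}=0$. For positive $\bbc$ they satisfy the chain rule
\begin{equation}\label{eq:chain}
D_{K+\hf}\bbc=\diag(\bbc_{K+\hf})\,D_{K+\hf}\log\bbc.
\end{equation}
Let $\kappa^{*,\alpha}=\min_{i\ne j}\kappa_{ij}^\alpha>0$ and $\bar\kappa^\alpha_{ij}=\kappa^\alpha_{ij}-\kappa^{*,\alpha}\ge0$. For $\bbu\in[0,\infty)^n$, define the matrix $\bbB_\alpha(\bbu)$ by
\begin{equation}\label{eq:B}
(\bbB_\alpha(\bbu)\bbz)_i=\kappa^{*,\alpha}z_i+\sum_{j\ne i}\bar\kappa^\alpha_{ij}(u_jz_i-u_iz_j).
\end{equation}
The discrete diffusion and mobility matrices are
\[
\widehat\bbA_s=\bbB_s,\qquad\widehat\bbA_g=\bbB_g^{-1},\qquad\widehat\bbM_\alpha(\bbu)=\widehat\bbA_\alpha(\bbu)\diag(\bbu).
\]

\begin{lemma}\label{lem:matrix}
For $\alpha\in\{s,g\}$ and $\bbu\in[0,\infty)^n$, the matrix $\bbB_\alpha(\bbu)$ is invertible. Hence $\widehat\bbA_\alpha$ is well defined and continuous on $[0,\infty)^n$. Moreover:
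\begin{itemize}
\item[(a)] if $\sum_iz_i=0$, then $\sum_i(\widehat\bbA_\alpha(\bbu)\bbz)_i=0$;
\item[(b)] if $u_i=0$, there is $a>0$ such that $(\widehat\bbA_\alpha(\bbu)\bbz)_i=az_i$ for all $\bbz\in\R^n$;
\item[(c)] if $\bbu$ is positive, then $\widehat\bbM_\alpha(\bbu)$ is symmetric positive definite.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bbB=\bbB_\alpha(\bbu)$ and $\bbU=\diag(\bbu)$. The off-diagonal entries of $\bbB$ are nonpositive and, by symmetry of $\bar\kappa^\alpha_{ij}$, each column sums to $\kappa^{*,\alpha}>0$. So $\bbB$ is strictly diagonally dominant by columns, hence invertible.

The identity $\sum_i(\bbB\bbz)_i=\kappa^{*,\alpha}\sum_iz_i$ gives (a) for both $\bbB$ and $\bbB^{-1}$. If $u_i=0$, then \eqref{eq:B} reads $(\bbB\bbz)_i=bz_i$ with $b\ge\kappa^{*,\alpha}$, which gives (b) for both $\bbB$ and $\bbB^{-1}$. Finally, $\bbB\bbU$ is symmetric and
\[
\bbz^T\bbB\bbU\bbz=\kappa^{*,\alpha}\sum_iu_iz_i^2+\sum_{i<j}\bar\kappa^\alpha_{ij}u_iu_j(z_i-z_j)^2.
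\]
For positive $\bbu$ it is thus positive definite, and so is $\bbB^{-1}\bbU=\bbU(\bbB\bbU)^{-1}\bbU$.
\end{proof}

The fluxes are the following continuous functions of $\bbc\in\cA^N$. On the boundary, $\bbJ_{\hf}=\bbJ_{N+\hf}=0$. In the bulk,
\begin{equation}\label{eq:bulk}
\bbJ_{K+\hf}(\bbc)=-\frac1{\Delta x}\widehat\bbA_{\alpha_K}(\bbc_{K+\hf})\,D_{K+\hf}\bbc,\qquad 1\le K\le N-1,\ K\ne L.
\end{equation}
At the interface,
\begin{equation}\label{eq:BV}
\bbJ_{L+\hf}(\bbc)=-\bbF(\bbc),\qquad F_i(\bbc)=\sqrt{\beta_i}\,c_{i,L+1}-\frac{c_{i,L}}{\sqrt{\beta_i}}.
\end{equation}
If there is only one phase, then $\bbF=0$ and all interface terms are omitted.

The interface moves with velocity $V(\bbc)=\sum_iF_i(\bbc)$, which gives the cell lengths
\[
\Delta_K^\star(\bbc)=
\begin{cases}
\Delta_K^{p-1}+\Delta t\,V(\bbc)&\text{if }K=L,\\
\Delta_K^{p-1}-\Delta t\,V(\bbc)&\text{if }K=L+1,\\
\Delta_K^{p-1}&\text{otherwise.}
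\end{cases}
\]
Since $\bbc_L,\bbc_{L+1}\in\cA$, we have $V\le\sqrt{\beta_{\max}}-1/\sqrt{\beta_{\max}}$ and $V\ge\sqrt{\beta_{\min}}-1/\sqrt{\beta_{\min}}$. Therefore $|V|\le\gamma$, and \eqref{eq:cfl} yields
\begin{equation}\label{eq:lengths}
\Delta_K^\star(\bbc)>0\qquad\text{for all }\bbc\in\cA^N\text{ and all }K.
\end{equation}

The implicit update consists in finding a solution $\bbc=\bbc^{p,\star}$ of
\begin{equation}\label{eq:scheme}
\Delta_K^\star(\bbc)\,\bbc_K=\Delta_K^{p-1}\bbc_K^{p-1}+\Delta t\big(\bbJ_{K-\hf}(\bbc)-\bbJ_{K+\hf}(\bbc)\big),\qquad1\le K\le N,
\end{equation}
and setting $X^p=X^{p-1}+\Delta t\,V(\bbc^{p,\star})$. The values $\bbc_K^{p,\star}$ live on the \emph{intermediate mesh}, obtained from the old one by moving the vertex $X^{p-1}$ to $X^p$.

\subsection{Post-processing}

The new concentrations $\bbc^p$ are the averages of the function $\bbc^{p,\star}$ over the cells of the mesh of $X^p$. This is a restatement of the rule in \cite[Section~3.3]{CCCE}. Indeed, $|K^p-L|\le1$ by \eqref{eq:cfl}. Nothing changes if $K^p=L$. If $K^p=L+1<N$, the only values affected are
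\[
\bbc_L^p=\bbc_{L+1}^p=\bbc_L^{p,\star},\qquad
\bbc_{L+2}^p=\frac{\Delta^\star_{L+1}\bbc_{L+1}^{p,\star}+\Delta x\,\bbc_{L+2}^{p,\star}}{\Delta^\star_{L+1}+\Delta x},
\]
and the case $K^p=L-1>0$ is symmetric. If $K^p\in\{0,N\}$, we keep the intermediate mesh and set $\bbc^p=\bbc^{p,\star}$. In all cases, each final cell lies on one side of $X^p$. The update \eqref{eq:scheme} followed by this averaging is the scheme $(S)$.

\section{Analysis of the scheme}
\label{sec:analysis}

We write \eqref{eq:scheme} as a fixed point problem on $\cA^N$, then prove the energy estimate, and conclude.

\subsection{Positivity and volume filling}

Let $\bbG_K(\bbc)$ be the right-hand side of \eqref{eq:scheme}. By Lemma~\ref{lem:matrix}(a), the components of each bulk flux sum to zero, while those of the interface flux sum to $-V(\bbc)$. With \eqref{eq:lengths}, this gives
\begin{equation}\label{eq:sum}
\sum_{i=1}^nG_{i,K}(\bbc)=\Delta_K^\star(\bbc)>0\qquad\text{for all }\bbc\in\cA^N\text{ and all }K.
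\end{equation}
Writing $r^+=\max(r,0)$, we can therefore define a continuous map $T:\cA^N\to\cA^N$ by
\begin{equation}\label{eq:T}
T(\bbc)_{i,K}=\frac{G_{i,K}(\bbc)^+}{\sum_{j=1}^nG_{j,K}(\bbc)^+}.
\end{equation}

\begin{lemma}\label{lem:fixed}
The fixed points of $T$ are positive, and they are exactly the solutions of \eqref{eq:scheme} in $\cA^N$.
\end{lemma}

\begin{proof}
Let $\bbc=T(\bbc)$ and suppose that $c_{i,K}=0$. Then $G_{i,K}(\bbc)\le0$ by \eqref{eq:T}. The edge values of species $i$ around cell $K$ vanish. Hence Lemma~\ref{lem:matrix}(b) on a bulk edge, or \eqref{eq:BV} on the interface, gives
\[
J_{i,K-\hf}=a_-c_{i,K-1},\qquad J_{i,K+\hf}=-a_+c_{i,K+1}
\]
for some $a_\pm>0$. It follows that
\[
0\ge G_{i,K}(\bbc)=\Delta_K^{p-1}c_{i,K}^{p-1}+\Delta t\,(a_-c_{i,K-1}+a_+c_{i,K+1}),
\]
where the term of a missing neighbour is omitted. All terms on the right are nonnegative, so they all vanish. Thus $c^{p-1}_{i,K}=0$, and $c_i$ also vanishes in the neighbouring cells. Repeating this from cell to cell shows that $c_i^{p-1}$ is identically zero, contrary to \eqref{eq:mass}.

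So $\bbc$ is positive. By \eqref{eq:T}, every $G_{i,K}(\bbc)$ is then positive, and \eqref{eq:sum} turns $\bbc=T(\bbc)$ into $\bbc_K=\bbG_K(\bbc)/\Delta^\star_K(\bbc)$, which is \eqref{eq:scheme}. Conversely, a solution in $\cA^N$ satisfies $\bbG_K(\bbc)=\Delta_K^\star(\bbc)\bbc_K\ge0$, so it is fixed by $T$.
\end{proof}

\subsection{Free energy dissipation}

For positive $\bbc\in\cA^N$, the discrete dissipation is
\begin{equation}\label{eq:D}
\begin{aligned}
\cD(\bbc)={}&\frac1{\Delta x}\sum_{\substack{1\le K\le N-1\\K\ne L}}(D_{K+\hf}\log\bbc)^T\,\widehat\bbM_{\alpha_K}(\bbc_{K+\hf})\,D_{K+\hf}\log\bbc\\
&+\sum_{i=1}^nF_i(\bbc)\big(D_{L+\hf}\log c_i+\log\beta_i\big).
\end{aligned}
\end{equation}
Every term is nonnegative. In the first sum this is Lemma~\ref{lem:matrix}(c). The terms of the second sum equal $(a-b)(\log a-\log b)$, with $a=\sqrt{\beta_i}\,c_{i,L+1}$ and $b=c_{i,L}/\sqrt{\beta_i}$.

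\begin{lemma}\label{lem:energy}
If $\bbc^{p,\star}\in\cA^N$ is a positive solution of \eqref{eq:scheme}, then
\[
\cH[\bbc^{p,\star},X^p]+\Delta t\,\cD(\bbc^{p,\star})\le\cH[\bbc^{p-1},X^{p-1}].
\]
\end{lemma}

\begin{proof}
Write $\bbc=\bbc^{p,\star}$ and $\bbmu_K=\log\bbc_K+\bbmu^{*,\alpha_K}$. Then $h_{\alpha_K}(\bbc_K)=\bbc_K\cdot\bbmu_K$, and $h_{\alpha_K}(\bbc_K^{p-1})\ge\bbc_K^{p-1}\cdot\bbmu_K$ by \eqref{eq:gibbs}. Using \eqref{eq:scheme} and summing by parts, we get
\[
\cH[\bbc,X^p]-\cH[\bbc^{p-1},X^{p-1}]
\le\sum_{K=1}^N\big(\Delta_K^\star\bbc_K-\Delta_K^{p-1}\bbc_K^{p-1}\big)\cdot\bbmu_K
=\Delta t\sum_{K=1}^{N-1}\bbJ_{K+\hf}\cdot D_{K+\hf}\bbmu.
\]
By \eqref{eq:chain}, \eqref{eq:bulk} and \eqref{eq:BV}, the last sum is $-\cD(\bbc)$.
\end{proof}

\subsection{Existence theorem}

\begin{theorem}\label{thm:main}
Let $(\bbc^{p-1},X^{p-1})$ be a discrete state satisfying \eqref{eq:mass}, and let $\Delta t$ satisfy \eqref{eq:cfl}. Then $(S)$ has a solution with $\bbc^{p,\star}\in\cA^N$. For every such solution, the Stefan--Maxwell matrices $\bbB_g(\bbc^{p,\star}_{K+\hf})$ are invertible, and:
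\begin{itemize}
\item[(i)] $c_{i,K}^p>0$ and $\sum_jc_{j,K}^p=1$ for all $i$ and $K$, and the same holds for $\bbc^{p,\star}$;
\item[(ii)] $\sum_K\Delta_K^pc_{i,K}^p=\sum_K\Delta_K^{p-1}c_{i,K}^{p-1}$ for all $i$;
\item[(iii)] $\cH[\bbc^p,X^p]+\Delta t\,\cD(\bbc^{p,\star})\le\cH[\bbc^{p-1},X^{p-1}]$, with $\cD(\bbc^{p,\star})\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Brouwer's theorem states that a continuous map from a nonempty compact convex subset of a Euclidean space into itself has a fixed point. Applied to $T$, it provides by Lemma~\ref{lem:fixed} a solution of \eqref{eq:scheme} in $\cA^N$.

Let $\bbc^{p,\star}$ be any such solution. The matrices are invertible by Lemma~\ref{lem:matrix}, and $\bbc^{p,\star}$ is positive by Lemma~\ref{lem:fixed}. Summing \eqref{eq:scheme} over $K$ shows that $\bbc^{p,\star}$ and $\bbc^{p-1}$ have the same integral. Taking cell averages preserves positivity, membership in $\cA$ and integrals, which proves (i) and (ii). Each final cell lies in one phase, so Jensen's inequality gives $\cH[\bbc^p,X^p]\le\cH[\bbc^{p,\star},X^p]$. Now (iii) follows from Lemma~\ref{lem:energy}.
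\end{proof}

The proof is complete. The two remarks below only compare the statement with that of \cite{CCCE}.

\begin{remark}[Correspondence of the statements]
Theorem~1 of \cite{CCCE} asserts that $(S)$ has a solution with the properties listed in Lemmas~2, 3 and~4 there. These are (i)--(iii), the invertibility of the Stefan--Maxwell systems, and the inactivity of the auxiliary truncations and flux corrections, which is automatic on $\cA^N$. The mobilities in Lemma~4 of \cite{CCCE} are printed without hats. The ones meant, and used in its proof, are the matrices $\widehat\bbM_\alpha$ of \eqref{eq:D}.
\end{remark}

\begin{remark}[Disappearance of a phase]\label{rk:vanish}
When $K^p$ reaches $1$ or $N$, the computed position $X^p$ is afterwards overwritten in \cite{CCCE} by $0$ or $1$, and no rule is given for the concentrations. The energy inequality is proved there, as here, for the computed position.

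If we round $X^p$ whenever $K^p\le1$ or $K^p=N$ and average over the uniform mesh, then (i) and (ii) persist. Theorem~\ref{thm:main} applies to the resulting one-phase state, so the scheme can be continued for all times. Rounding changes the phase on an interval of length at most $\frac32\Delta x$. Hence (iii) holds at that single step with $\frac32\Delta x\max_i|\log\beta_i|$ added on the right.

No mass-preserving rule can avoid such a correction. Take $n=2$, $N\ge3$, $\bbmu^{*,s}=0$, $(\beta_1,\beta_2)=(4,\frac14)$ and $X^{p-1}=1-\Delta x/2$, so that $L=N-1$. Let $\bbc^{p-1}$ equal $\bbc^s=(\frac45,\frac15)$ in the solid and $(\frac15+\varepsilon,\frac45-\varepsilon)$ in the gas, and let $\bbm$ be its integral. For $\varepsilon=0$ we have $\bbm\ne\bbc^s$, and \eqref{eq:gibbs} gives
\[
\cH[\bbc^{p-1},X^{p-1}]=\bbm\cdot\log\bbc^s<h_s(\bbm).
\]
Fix $\varepsilon>0$ so small that the energy is still below $h_s(\bbm)$. Then $V(\bbc^{p-1})=3\varepsilon/2>0$. The fluxes are bounded on $\cA^N$, so all solutions of \eqref{eq:scheme} in $\cA^N$ tend to $\bbc^{p-1}$ as $\Delta t\to0$. For small $\Delta t$ we thus have $X^p>X^{p-1}$ and $K^p=N$. But by Jensen's inequality, every purely solid state with integral $\bbm$ has energy at least $h_s(\bbm)$.
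\end{remark}

\section{Perspectives}

The proof of Lemma~\ref{lem:fixed} uses the mesh only through its connectedness, and the time step only through \eqref{eq:lengths}. It therefore also yields positive, volume-filling solutions of the fixed-domain Stefan--Maxwell scheme of \cite{CEM}, in any dimension and for any time step: in that case the sum in \eqref{eq:sum} is the measure of the cell. The argument does not address the uniqueness of the discrete solution, nor the convergence of $(S)$ as the mesh is refined.

\end{document}
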